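\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the NLSS on $\T^3$]{Short Proofs of Well-posedness and Stability for Cubic and Quintic Nonlinear Schr\"odinger Systems on $\T^3$}
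\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Chen and Urban on cubic and quintic nonlinear Schr\"odinger systems on rectangular $3$-tori, rational or irrational. We show that the nonlinearity belongs to $L^1_tH^s_x$, with $s>\frac12$ in the cubic case and $s=1$ in the quintic case. As a result, neither Bourgain spaces nor atomic spaces are needed. The energy-critical quintic problem reduces to the Leibniz rule and an $L^4_tL^\infty_x$ bound for free waves, which we derive from Weyl's inequality without decoupling. Finally, we recover the existence, uniqueness and nonlinear stability of the stationary states, and find that they consist of plane waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem and the stationary states of nonlinear Schr\"odinger systems (NLSS) on flat three-dimensional tori. It draws on three bodies of work: periodic Strichartz estimates, the Euclidean theory of the energy-critical nonlinear Schr\"odinger equation (NLS), and the energy-Casimir method.

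The systems come from the mean-field equation $i\partial_t\gamma=[-\Delta+\sigma\rho^\alpha,\gamma]$ for the one-particle density operator $\gamma$ of a Fermi gas with contact interactions, where $\rho(t,x)=\gamma(t,x,x)$. The eigenvalues $\lambda=(\lambda_j)\in\ell^1_+$ of $\gamma$ do not depend on time, and its eigenfunctions solve
\begin{equation}\label{NLSS}
\begin{cases}
i\partial_tu_j=-\Delta u_j+\sigma\rho^\alpha u_j,\qquad \rho=\sum_k\lambda_k|u_k|^2,\\
u_j(0,x)=\varphi_j(x),\qquad x\in\T^3,\quad j\in\mathbb{N}.
\end{cases}
\end{equation}
The system is cubic for $\alpha=1$ and quintic for $\alpha=2$. It is defocusing for $\sigma=1$ and focusing for $\sigma=-1$. The natural norm for the data is $\|\varphi\|_{H^s_\lambda}=(\sum_j\lambda_j\|\varphi_j\|_{H^s}^2)^{1/2}$.

The main results of Chen and Urban \cite[Theorems 3.1 and 6.1]{CU} state that the cubic system is locally well-posed in $H^s_\lambda$ for $s>\frac12$, and the quintic system in $H^1_\lambda$. Solutions in $H^1_\lambda$ are global in the defocusing cubic case, and for small data in the quintic case. Following Markowich, Rein and Wolansky \cite{MRW} and Abou Salem, Chen and Vougalter \cite{AsCV}, they also construct a class of nonlinearly stable stationary states. We reprove all of these results.

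The known proofs, including those for a single equation, rely on function spaces adapted to the linear flow. The cubic problem is treated in the $X^{s,b}$ spaces of Bourgain \cite{B93}, by duality and interpolated bilinear estimates as in \cite{BGT05}. For the quintic NLS, Herr, Tataru and Tzvetkov \cite{HTT} introduced spaces $X^s$ and $Y^s$ built on $U^2$ and $V^2$. These also underlie the large data theorem of Ionescu and Pausader \cite{IP} and the extensions to irrational tori in \cite{GOW,S}. The simplest treatment we know is that of Killip and Vi\c{s}an \cite{KV}, which \cite{CU} follows. It starts from the decoupling theorem of Bourgain and Demeter \cite{BD}, removes the $\e$-loss from the resulting Strichartz estimates, and proves a six-linear estimate in $Y^s$. Kwak and Kwon \cite{KK} reach non-algebraic nonlinearities with a new space and a new bilinear estimate. The atomic spaces remain in use for the quintic equation in recent work such as \cite{ChW}.

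Our observation is that on $\T^3$ the nonlinearity can be placed directly in $L^1_tH^s_x$. In the quintic case this follows from
\begin{equation}\label{intro}
\|e^{it\Delta}g\|_{L^4_tL^\infty_x([0,1]\times\T^3)}\lesssim\|g\|_{H^1(\T^3)},
\end{equation}
since $\||u|^4u\|_{L^1_tH^1_x}\lesssim\|u\|_{L^4_tL^\infty_x}^4\|u\|_{L^\infty_tH^1_x}$. The only nontrivial input to \eqref{intro} is Weyl's bound for one-dimensional quadratic exponential sums. Large and small data are then covered by a single contraction. In the cubic case we also use the $L^{10/3}$ estimate of \cite{BD}, with its $\e$-loss. This is weaker than the Strichartz estimates assumed in \cite{CU}, and H\"older's inequality then gives a trilinear bound in $L^1_tH^s_x$ for every $s>\frac12$.

The individual tools have clear precedents. Moment bounds for Weyl sums go back to \cite{B89} and were applied to irrational tori in \cite{B07,GOW,S}. The $TT^*$ argument with the Weyl kernel, one coordinate at a time, is used in \cite{KV}. The Euclidean version of \eqref{intro}, and the way of summing over frequencies that proves it, are found in \cite[Lemma 3.1]{CKSTT}. The decomposition into frequency cubes is from \cite{B93}, and the critical fixed point scheme is that of Cazenave and Weissler \cite{CW}. Burq, G\'erard and Tzvetkov \cite{BGT04} used $L^p_tL^\infty_x$ bounds for subcritical problems on compact manifolds. What we have not found in the literature is the use of \eqref{intro} for the critical periodic problem, or the trilinear estimate of Lemma \ref{trilinear}.

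The paper is arranged as follows. Section \ref{prelim} rewrites the system as one Hilbert space valued equation. Sections \ref{cubic} to \ref{cubicproof} treat the cubic system, and Sections \ref{quintic} to \ref{quinticproof} the quintic system. Sections \ref{stat} to \ref{exist}, which are not needed for well-posedness, deal with stationary states. There the stability argument is a condensed form of that in \cite{MRW,CU}, while an explicit formula replaces the variational existence proof.

\section{Preliminaries}\label{prelim}

We work on $\T^3=\R^3/\Z^3$ and encode the side lengths in fixed numbers $\theta_1,\theta_2,\theta_3>0$. We set $\nabla=(\sqrt{\theta_j}\,\partial_j)_j$ and $\Delta=\sum_j\theta_j\partial_j^2$, so that
\[
\widehat{e^{it\Delta}g}(\xi)=e^{-itQ(\xi)}\hat g(\xi),\qquad Q(\xi)=4\pi^2\sum_j\theta_j\xi_j^2,\qquad \xi\in\Z^3.
\]

Let $\fh$ be the Hilbert space of sequences with inner product $\la a,b\ra_\fh=\sum_j\lambda_ja_j\overline{b_j}$ and norm $|a|$. Indices with $\lambda_j=0$ affect neither $\rho$ nor the norms, and we discard them until Remark \ref{zero}. Then $H^s_\lambda=H^s(\T^3;\fh)$ and $\rho=|u|^2$, and \eqref{NLSS} is the single equation
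\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+\cN(u),\qquad \cN(u)=\sigma|u|^{2\alpha}u,\qquad u(0)=\varphi .
\end{equation}
By a solution we mean a function $u\in C([0,T];H^s_\lambda)$ with $u=\Gamma u$, where
\[
\Gamma u(t)=e^{it\Delta}\varphi-i\int_0^te^{i(t-t')\Delta}\cN(u(t'))\,dt'.
\]
Negative times are reached by complex conjugation. The mass and energy are
\[
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\frac12\|\nabla u\|_{L^2}^2+\frac{\sigma}{2\alpha+2}\int\rho^{\alpha+1}\,dx .
\]
For $2\le p,r\le\infty$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|u\|_{L^p_tL^r_x}\le\Big(\sum_j\lambda_j\|u_j\|_{L^p_tL^r_x}^2\Big)^{1/2}.
\end{equation}
Hence scalar Sobolev and Strichartz inequalities for data in $H^s$ hold for $\fh$-valued functions with the same constants.

We use the following conventions.
\begin{itemize}
\item Functions are $\fh$-valued unless the context says otherwise, and we write $H^s$ for $H^s_\lambda$. Its norm is defined with the weight $\la\xi\ra=(1+Q(\xi))^{1/2}$.
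\item The spectrum of $g$ is the support of $\hat g$, and $P_S$ is the sharp Fourier projection onto $S\subset\Z^3$.
\item Frequencies $N,N',N_i$ range over $\{1,2,4,\dots\}$. We put $P_{\le N}=P_{[-N,N]^3}$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$.
\item Time norms are taken over $[0,T]$ with $0<T\le1$, unless another interval is shown.
\item Constants may depend on the $\theta_j$ and on the exponents, but not on $T$ or $\lambda$.
\end{itemize}

All iterations take place in the space $\cW^s_T$ of functions of the form
\[
u(t)=e^{it\Delta}g-i\int_0^te^{i(t-\tau)\Delta}G(\tau)\,d\tau,\qquad
\|u\|_{\cW^s_T}:=\|g\|_{H^s}+\|G\|_{L^1_tH^s_x}<\infty .
\]
Since $g=u(0)$ and $G=(i\partial_t+\Delta)u$, this is a Banach space. A solution belongs to it exactly when $\cN(u)\in L^1_tH^s_x$. We have $\cW^s_T\subset C([0,T];H^s)$ with $\|u\|_{L^\infty_tH^s_x}\le\|u\|_{\cW^s_T}$, and $P_{\le N}u\to u$ in $\cW^s_T$ by dominated convergence.

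Every $u\in\cW^s_T$ is a superposition of truncated free waves. Let $\nu$ be Lebesgue measure on $[0,T]$ plus a unit mass at $-1$, and put $h(-1)=g$ and $h(\tau)=-ie^{-i\tau\Delta}G(\tau)$ for $\tau\ge0$. Then
\begin{equation}\label{super}
u(t)=\int\mathbf 1_{\tau<t}\,e^{it\Delta}h(\tau)\,d\nu(\tau),\qquad \int\|h(\tau)\|_{H^s}\,d\nu(\tau)=\|u\|_{\cW^s_T}.
\end{equation}
Thus, by Minkowski's inequality, linear and multilinear space-time estimates for free waves extend to $\cW^s_T$. This is the usual transference principle; compare \cite[Lemma 2.9]{T}.

\section{Well-posedness of the Cubic NLSS on $\T^3$}\label{cubic}

In this section and the next two, we prove the following result.

\begin{theorem}[Cubic NLSS]\label{cubicthm}
Let $\alpha=1$, $\sigma=\pm1$, $\lambda\in\ell^1_+$ and $s>\frac12$. For every $A>0$ there is $T>0$ such that, for $\|\varphi\|_{H^s_\lambda}\le A$, the system \eqref{NLSS} has a unique solution in $\cW^s_T\subset C([0,T];H^s_\lambda)$. The solution is a Lipschitz function of $\varphi$. If $\sigma=1$ and $s=1$, it extends to all times.
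\end{theorem}

We quote two results. The first is Weyl's inequality, in the form given in \cite[Lemma 3.18]{B93} and \cite[Lemma 2.2]{KV}. Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let
\[
k_N(t,x)=\sum_{n\in\Z}\chi(n/N)e^{2\pi i(nx-n^2t)},\qquad N\ge2 .
\]
If $1\le q<N$, $0\le a\le q$, $(a,q)=1$ and $|t-\frac aq|\le\frac1{qN}$, then
\begin{equation}\label{weyl}
\sup_x|k_N(t,x)|\lesssim\frac{N}{\sqrt q\,\big(1+N|t-\frac aq|^{1/2}\big)} .
\end{equation}
By Dirichlet's lemma, every $t\in[0,1]$ admits such a pair $(a,q)$.

The second is the Strichartz estimate of Bourgain and Demeter \cite[Theorem 2.4]{BD}. For every $\e>0$ and every $g$ with spectrum in $[-N,N]^3$,
\begin{equation}\label{BD}
\|e^{it\Delta}g\|_{L^{10/3}_{t,x}}\lesssim_\e N^\e\|g\|_{L^2}.
\end{equation}
Multiplying $g$ by $e^{2\pi i\xi_0\cdot x}$ with $\xi_0\in\Z^3$ only translates $|e^{it\Delta}g|$ in $x$, by an amount depending on $t$. So \eqref{BD} also holds for spectrum in $\xi_0+[-N,N]^3$.

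The next proposition serves both the cubic and the quintic system. Its proof does not use \eqref{BD}.

\begin{prop}\label{Linf}
Let $\frac83<p\le\infty$. If $g$ has spectrum in $\xi_0+[-N,N]^3$ with $\xi_0\in\Z^3$, then
\[
\|e^{it\Delta}g\|_{L^p_tL^\infty_x}\lesssim N^{\frac32-\frac2p}\|g\|_{L^2}.
\]
\end{prop}

\begin{proof}
We may assume that $g$ is scalar, $\xi_0=0$ and $N\ge2$. The case $p=\infty$ is the Cauchy--Schwarz inequality. For $p<\infty$, put $r=\frac{3p}2>4$. By \eqref{weyl},
\[
\int_0^1\sup_x|k_N(t,x)|^r\,dt\lesssim\sum_{1\le q<N}(q+1)\frac{N^r}{q^{r/2}}\int_\R\frac{d\tau}{(1+N|\tau|^{1/2})^r}\lesssim N^{r-2}.
\]
The function $K(t,x)=\prod_{j=1}^3k_N(2\pi\theta_jt,x_j)$ is the kernel of $e^{it\Delta}$ composed with the Fourier multiplier $\prod_j\chi(\xi_j/N)$. Since $k_N$ is $1$-periodic in $t$, H\"older's inequality gives
\[
\|K\|_{L^{p/2}_tL^\infty_x([-1,1]\times\T^3)}\lesssim N^{3(1-\frac2r)}=N^{3-\frac4p}.
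\]
The multiplier is nonnegative and equals $1$ on $[-N,N]^3$. So for bounded $G$ supported in $[0,T]\times\T^3$, Young's inequality for space-time convolution yields
\[
\Big\|P_{\le N}\int e^{-it\Delta}G(t)\,dt\Big\|_{L^2}^2\le\la K*G,G\ra_{L^2_{t,x}}\lesssim N^{3-\frac4p}\|G\|_{L^{p'}_tL^1_x}^2 .
\]
This is the dual form of the assertion.
\end{proof}

\section{Nonlinear Estimates for the Cubic NLSS}

For $a,b,c\in\fh$ let $B(a,b,c)=\la a,b\ra_\fh\,c$. Then $|B(a,b,c)|\le|a||b||c|$ and $\cN(u)=\sigma B(u,u,u)$.

\begin{lemma}\label{trilinear}
Let $s>\frac12$, and fix $0<\e<\frac14$ with $\frac12+4\e<s$. Then
\[
\|B(u^{(1)},u^{(2)},u^{(3)})\|_{L^1_tH^s_x}\lesssim T^\e\prod_{i=1}^3\|u^{(i)}\|_{\cW^s_T}.
\]
\end{lemma}

\begin{proof}
We first record two linear estimates for $g$ with spectrum in $\xi_0+[-N,N]^3$. Proposition \ref{Linf} with $\frac1p=\frac38-\e$ and H\"older's inequality in time give
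\begin{equation}\label{lin1}
\|e^{it\Delta}g\|_{L^{8/3}_tL^\infty_x}\lesssim T^\e N^{\frac34+2\e}\|g\|_{L^2}.
\end{equation}
Combining this with \eqref{BD}, again by H\"older's inequality,
\begin{equation}\label{lin2}
\|e^{it\Delta}g\|_{L^{16/5}_tL^4_x}\le\|e^{it\Delta}g\|_{L^{10/3}_{t,x}}^{5/6}\|e^{it\Delta}g\|_{L^{8/3}_tL^\infty_x}^{1/6}\lesssim N^{\frac18+2\e}\|g\|_{L^2}.
\end{equation}

Since $B$ is continuous from $(H^s)^3$ to $L^1$, we may assume by density that the $u^{(i)}$ have finite spectrum. By \eqref{super} we may also assume that $u^{(i)}=e^{it\Delta}g^{(i)}$, and we normalize $\|g^{(i)}\|_{H^s}=1$.

Expand each factor dyadically, sort the three frequencies by size, breaking ties by the index $i$, and sum over the largest one. For each of the six orderings and each pair $N_2\ge N_3$, this leaves at most one term $\tilde B(U,V,W)$. Here $\tilde B$ is $B$ with its arguments permuted and, after relabeling,
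\[
U=e^{it\Delta}g,\qquad V=e^{it\Delta}P_{N_2}g^{(2)},\qquad W=e^{it\Delta}P_{N_3}g^{(3)},
\]
where $g$ is the sum of the $P_{N}g^{(1)}$ over $N\ge N_2$ or over $N>N_2$.

Tile $\Z^3$ by cubes $\cC$ of side $N_2$, and let $w_\cC=N_2+\min_{\xi\in\cC}|\xi|$. Since $\la\xi\ra\gtrsim N_2$ on the spectrum of $g$,
\begin{equation}\label{weights}
\sum_\cC w_\cC^{2s}\|P_\cC g\|_{L^2}^2\lesssim\|g\|_{H^s}^2\le1 .
\end{equation}
The spectrum of $\tilde B(P_\cC U,V,W)$ lies in $\pm\cC+[-2N_2,2N_2]^3$, with a sign that does not depend on $\cC$. These sets have bounded overlap, and $\la\xi\ra\lesssim w_\cC$ on each of them. Hence, at each fixed time,
\[
\|\tilde B(U,V,W)\|_{H^s}\lesssim\Big(\sum_\cC w_\cC^{2s}\|P_\cC U\|_{L^4}^2\Big)^{1/2}\|V\|_{L^4}\|W\|_{L^\infty}.
\]
Integrate in time using $\frac5{16}+\frac5{16}+\frac38=1$. Minkowski's inequality, which applies because $\frac{16}5\ge2$, and then \eqref{lin1}--\eqref{weights} give
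\begin{align*}
\|\tilde B(U,V,W)\|_{L^1_tH^s_x}
&\lesssim\Big(\sum_\cC w_\cC^{2s}\|P_\cC U\|_{L^{16/5}_tL^4_x}^2\Big)^{1/2}\|V\|_{L^{16/5}_tL^4_x}\|W\|_{L^{8/3}_tL^\infty_x}\\
&\lesssim T^\e N_2^{\frac14+4\e-s}N_3^{\frac34+2\e-s}
\le T^\e(N_2N_3)^{\frac12+4\e-s}.
\end{align*}
The last step uses $N_3\le N_2$. The right side is summable over dyadic $N_2$ and $N_3$.
\end{proof}

\section{Proof of the Main Result for the Cubic Case}\label{cubicproof}

The conservation laws are justified by the standard truncation argument, which we give for both systems.

\begin{lemma}\label{cons}
Let $\alpha\in\{1,2\}$, and suppose that $\cN:\cW^1_T\to L^1_tH^1_x$ is continuous. Then $M(u)$, $E(u)$ and the inner products $\la u_j,u_k\ra_{L^2}$ are constant along every solution $u\in\cW^1_T$.
\end{lemma}

\begin{proof}
The function $e^{-it\Delta}u_j$ is absolutely continuous in $L^2$, with derivative $-i\sigma e^{-it\Delta}(\rho^\alpha u_j)$. Since $\rho$ is real, $\la u_j,u_k\ra_{L^2}$ is constant, and so is $M(u)$.

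By Sobolev embedding, $\cN(u)\in C_tL^{6/5}_x\subset C_tH^{-1}_x$. So $v=P_{\le N}u$ is $C^1$ in time and satisfies $i\partial_tv=-\Delta v+P_{\le N}\cN(u)$. In particular, $\partial_tv$ is bounded in $L^\infty_tH^{-1}_x$ uniformly in $N$. Using $\re\la i\partial_tv,\partial_tv\ra=0$, we find
\[
\frac{d}{dt}E(v)=\re\la-\Delta v+\cN(v),\partial_tv\ra=\re\la\cN(v)-\cN(u),\partial_tv\ra .
\]
As $N\to\infty$, the right side tends to zero in $L^1_t$, while $E(v(t))\to E(u(t))$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubicthm}]
By Lemma \ref{trilinear} and trilinearity,
\begin{equation}\label{cubdiff}
\|\cN(u)-\cN(v)\|_{L^1_tH^s_x}\le CT^\e\big(\|u\|_{\cW^s_T}+\|v\|_{\cW^s_T}\big)^2\|u-v\|_{\cW^s_T}.
\end{equation}
Choose $T\le1$ with $16CT^\e A^2\le\frac12$. Then $\Gamma$ maps the closed ball of radius $2A$ in $\cW^s_T$ to itself, with Lipschitz constant at most $\frac12$. Its fixed point is a solution. For two data $\varphi,\psi$ with solutions $u,v$, \eqref{cubdiff} gives $\|u-v\|_{\cW^s_T}\le2\|\varphi-\psi\|_{H^s}$.

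If any two solutions in $\cW^s_T$ agree at a time $t_0<T$, then \eqref{cubdiff} on a short interval $[t_0,t_0+\tau]$ shows that they agree on that interval. Together with continuity in time, this proves uniqueness.

If $\sigma=1$ and $s=1$, Lemma \ref{cons} gives $\|u(t)\|_{H^1}^2\le M(\varphi)+2E(\varphi)$. The construction can therefore be repeated with a fixed time step.
\end{proof}

\begin{rem}
Our uniqueness statement contains that of \cite{CU}, which is formulated in $X^{s,b}$ with $b>\frac12$. Indeed, a function in that space has the form $\int e^{it\tau}e^{it\Delta}h(\tau)\,d\tau$ with $h\in L^1_\tau H^s_x$. Using this in place of \eqref{super} in Lemma \ref{trilinear} shows that every $X^{s,b}$ solution lies in $\cW^s_T$.
\end{rem}

\section{Well-posedness of the Quintic NLSS on $\T^3$}\label{quintic}

We now take $\alpha=2$, so that \eqref{NLSS} is energy-critical.

\begin{theorem}[Quintic NLSS]\label{quinticthm}
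Let $\alpha=2$, $\sigma=\pm1$ and $\lambda\in\ell^1_+$. For every $\varphi\in H^1_\lambda$ there is $T=T(\varphi)>0$ such that \eqref{NLSS} has a unique solution in $C([0,T];H^1_\lambda)\cap L^4_tL^\infty_x$. This solution lies in $\cW^1_T$, and the solution map is defined and Lipschitz from a neighborhood of $\varphi$ into $\cW^1_T$. There is $\eta>0$ such that the solution extends to all times whenever $\|\varphi\|_{H^1_\lambda}\le\eta$.
\end{theorem}

We write $\|u\|_{Z_T}=\|u\|_{L^4_tL^\infty_x([0,T]\times\T^3)}$. The proof rests on one linear estimate.

\begin{prop}\label{L4}
We have $\|e^{it\Delta}g\|_{Z_T}\lesssim\|g\|_{H^1}$. Consequently, $\|u\|_{Z_T}\lesssim\|u\|_{\cW^1_T}$.
\end{prop}

\begin{proof}
Let $a_N(t)=\|e^{it\Delta}P_Ng\|_{L^\infty}$ and $c_N=N\|P_Ng\|_{L^2}$. Proposition \ref{Linf} with $p=\infty$ and $p=3$ gives
\[
\|a_N\|_{L^\infty_t}\lesssim N^{1/2}c_N,\qquad\|a_N\|_{L^3_t}\lesssim N^{-1/6}c_N .
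\]
Expand $(\sum_Na_N)^4$ and single out a factor of lowest frequency. This gives
\[
\|e^{it\Delta}g\|_{Z_T}^4\le4\sum_N\|a_N\|_{L^\infty_t}\Big\|\sum_{N'\ge N}a_{N'}\Big\|_{L^3_t}^3
\lesssim\sum_Nc_N\Big(\sum_{N'\ge N}\Big(\frac N{N'}\Big)^{1/6}c_{N'}\Big)^3 .
\]
By the inequalities of H\"older and Young for sequences, the last sum is $\lesssim\|c\|_{\ell^4}^4\le\|c\|_{\ell^2}^4\lesssim\|g\|_{H^1}^4$. The second assertion follows from \eqref{super}.
\end{proof}

\section{Nonlinear Estimates for the Quintic NLSS}

\begin{lemma}\label{quinlinear}
For $u\in C_tH^1_x\cap L^4_tL^\infty_x$,
\begin{equation}\label{q1}
\|\cN(u)\|_{L^1_tH^1_x}\lesssim\|u\|_{Z_T}^4\|u\|_{L^\infty_tH^1_x}.
\end{equation}
For $u,v\in\cW^1_T$,
\begin{equation}\label{q2}
\|\cN(u)-\cN(v)\|_{L^1_tH^1_x}\lesssim\big(\|u\|_{Z_T}+\|v\|_{Z_T}\big)^3\big(\|u\|_{\cW^1_T}+\|v\|_{\cW^1_T}\big)\|u-v\|_{\cW^1_T}.
\end{equation}
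\end{lemma}

\begin{proof}
The Leibniz rule and H\"older's inequality give
\begin{equation}\label{leibniz}
\big\|\la u^{(1)},u^{(2)}\ra_\fh\la u^{(3)},u^{(4)}\ra_\fh\,u^{(5)}\big\|_{L^1_tH^1_x}\lesssim\sum_{i=1}^5\|u^{(i)}\|_{L^\infty_tH^1_x}\prod_{k\ne i}\|u^{(k)}\|_{Z_T}.
\end{equation}
This contains \eqref{q1}. The difference $\cN(u)-\cN(v)$ is a sum of five such products, each with one factor $u-v$ and four factors equal to $u$ or $v$. In every resulting term on the right of \eqref{leibniz}, at least three of the latter factors carry the $Z_T$ norm. Bounding the other two factors in $\cW^1_T$, by Proposition \ref{L4} where needed, gives \eqref{q2}.
\end{proof}

\section{Proof of the Main Result for the Quintic Case}\label{quinticproof}

\begin{proof}[Proof of Theorem \ref{quinticthm}]
Let $0<\delta\le A$, and suppose that
\begin{equation}\label{small}
\|\varphi\|_{H^1}<A,\qquad\|e^{it\Delta}\varphi\|_{Z_T}<\delta .
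\end{equation}
On the ball $\|u-e^{it\Delta}\varphi\|_{\cW^1_T}\le\delta$ we have $\|u\|_{\cW^1_T}\le2A$, and $\|u\|_{Z_T}\lesssim\delta$ by Proposition \ref{L4}. So for $u,v$ in this ball, Lemma \ref{quinlinear} gives
\[
\|\Gamma u-e^{it\Delta}\varphi\|_{\cW^1_T}\le CA\delta^4,\qquad\|\Gamma u-\Gamma v\|_{\cW^1_T}\le CA\delta^3\|u-v\|_{\cW^1_T}.
\]
Fix $\delta=\delta(A)$ with $CA\delta^3\le\frac12$. Then $\Gamma$ is a contraction of the ball, and we obtain a solution. For two data $\varphi,\psi$ satisfying \eqref{small}, the same use of \eqref{q2} gives $\|u-v\|_{\cW^1_T}\le2\|\varphi-\psi\|_{H^1}$ for the corresponding solutions.

Given any $\varphi\in H^1$, choose $A>\|\varphi\|_{H^1}$. By Proposition \ref{L4} and dominated convergence, $\|e^{it\Delta}\varphi\|_{Z_T}\to0$ as $T\to0$. Hence \eqref{small} holds for some $T>0$. By Proposition \ref{L4} again, it then holds on a neighborhood of $\varphi$.

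By \eqref{q1}, every solution in $C_tH^1_x\cap L^4_tL^\infty_x$ belongs to $\cW^1_T$. Suppose that two such solutions agree at a time $t_0<T$. On $[t_0,t_0+\tau]$ their $\cW^1$ norms stay bounded and their $Z$ norms tend to zero as $\tau\to0$. So \eqref{q2} shows that they agree on such an interval, and uniqueness follows.

Finally, Proposition \ref{L4} provides $\eta_1>0$ such that \eqref{small} holds with $A=T=1$ whenever $\|\varphi\|_{H^1}\le\eta_1$. Let $\|\varphi\|_{H^1}\le\eta$ and $y(t)=\|u(t)\|_{H^1}^2$. Lemma \ref{cons} applies by \eqref{q2}. Together with the embedding $H^1\subset L^6$, it gives, for either sign of $\sigma$,
\[
y(t)\le\eta^2+C_1\big(\eta^6+y(t)^3\big).
\]
Choose $\eta$ with $28C_1\eta^4\le1$ and $2\eta^2\le\eta_1^2$. Then $y(t)\le3\eta^2$ implies $y(t)\le2\eta^2$. By continuity, $y(t)\le2\eta^2\le\eta_1^2$ as long as the solution exists, so it can be continued in steps of length one.
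\end{proof}

\begin{rem}
The solution class in \cite{CU} is $X^1_\lambda\cap C_tH^1_\lambda$, and it yields the same solutions. Indeed, $X^1\subset U^4_\Delta H^1$ by \cite{HTT}, and Proposition \ref{L4} applied to each step of a $U^4$ atom gives $U^4_\Delta H^1\subset L^4_tL^\infty_x$. By \eqref{mink}, $X^1_\lambda\subset L^4_tL^\infty_x$. Conversely, $\cW^1_T\subset X^1_\lambda$ by \cite[Proposition 2.11]{HTT}.
\end{rem}

\begin{rem}\label{zero}
A component with $\lambda_j=0$ solves the linear equation $i\partial_tv=-\Delta v+\sigma\rho^\alpha v$, in which $\rho$ is already known. By Lemma \ref{trilinear} or \eqref{leibniz}, the map $v\mapsto\rho^\alpha v$ has norm at most $\frac12$ from $\cW^s$ to $L^1_tH^s_x$ on all sufficiently short subintervals. So these components also exist uniquely on the whole interval, and depend continuously on the data.
\end{rem}

\begin{rem}
For $s=1$, Lemma \ref{trilinear} also follows from the Leibniz rule and Proposition \ref{L4}, with the factor $T^{1/2}$. The theory of both systems in the energy space is therefore independent of \eqref{BD}.
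\end{rem}

\section{Stationary States and Energy-Casimir Functionals}\label{stat}

From now on $\sigma=1$, $\alpha\in\{1,2\}$ and $\beta=\frac{\alpha+1}\alpha$. Let $\sS$ be the set of pairs $(u,\lambda)$ with $\lambda\in\ell^1_+$ and $u\in H^1_\lambda$ such that the $u_k$ with $\lambda_k>0$ are orthonormal in $L^2$. By Lemma \ref{cons}, the flow preserves $\sS$. As in \cite{CU}, we consider Casimir functions without a finite cutoff.

\begin{defin}
The class $\sC$ consists of the continuous, strictly decreasing functions $f:\R\to(0,\infty)$ with $f(r)\to\infty$ as $r\to-\infty$, and with $f(r)\le C(1+r)^{-5/2-\e}$ for $r\ge0$ and some $C,\e>0$.

A \emph{stationary state} for $f$ with \emph{chemical potential} $\tau\in\R$ is a pair $(u_0,\lambda_0)\in\sS$, with density $\rho_0$, such that $(u_{0,k})$ is an orthonormal basis of $L^2$ and
\[
(-\Delta+\rho_0^\alpha)u_{0,k}=\mu_{0,k}u_{0,k},\qquad\lambda_{0,k}=f(\mu_{0,k}+\tau).
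\]
\end{defin}

Fix $f\in\sC$. Let $F(r)=\int_r^\infty f$, which is positive and strictly convex, and let $F^*$ be its Legendre transform. Then $F^*(0)=0$ and $F^*(-\ell)\le0$ for $0\le\ell\le f(0)$. Moreover,
\begin{equation}\label{young}
F^*(-\ell)+\ell r+F(r)\ge0\qquad(\ell\ge0,\ r\in\R),
\end{equation}
with equality if $\ell=f(r)$.

For $V\in L^\beta_+(\T^3)$, the form $\int|\nabla\psi|^2+V|\psi|^2$ is closed on $H^1$, because $\beta\ge\frac32$. The operator $-\Delta+V$ has an orthonormal basis of eigenfunctions $e_j$, with eigenvalues $\mu_1(V)\le\mu_2(V)\le\cdots$. These satisfy $1+\mu_j(V)\ge1+\mu_j(0)\gtrsim j^{2/3}$. Hence $\Tr F(-\Delta+V+\tau)$ and $\sum_j(1+\mu_j)f(\mu_j+\tau)$ are finite for every $\tau$.

For fixed $\Lambda>0$, the energy-Casimir functional and its dual are
\begin{align*}
\cH_f(u,\lambda)&=\sum_kF^*(-\lambda_k)+2E(u),\\
\Phi(V,\tau)&=-\frac1\beta\int V^\beta\,dx-\Tr F(-\Delta+V+\tau)-\tau\Lambda .
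\end{align*}

\begin{lemma}\label{gap}
For $(u,\lambda)\in\sS$, $V\in L^\beta_+$ and $\tau\in\R$, the series in $\cH_f$ converges, and
\begin{equation}\label{gapineq}
\cH_f(u,\lambda)+\tau\Big(\sum_k\lambda_k-\Lambda\Big)-\Phi(V,\tau)\ge\frac1{\alpha+1}\big\|\rho-V^{1/\alpha}\big\|_{L^{\alpha+1}}^{\alpha+1}.
\end{equation}
Both sides vanish if $(u,\lambda)$ is a stationary state with chemical potential $\tau$ and $V=\rho^\alpha$.
\end{lemma}

\begin{proof}
For $\lambda_k>0$ let $p_{kj}=|\la u_k,e_j\ra|^2$, so that $\sum_jp_{kj}=1$ and $\sum_kp_{kj}\le1$. Apply \eqref{young} with $\ell=\lambda_k$ and $r=\mu_j(V)+\tau$, multiply by $p_{kj}$, and sum over $j$ and $k$. We obtain
\begin{equation}\label{trace}
\sum_kF^*(-\lambda_k)+\|\nabla u\|_{L^2}^2+\int(V+\tau)\rho\,dx\ge-\Tr F(-\Delta+V+\tau).
\end{equation}
Only finitely many of the $F^*(-\lambda_k)$ are positive, so this lower bound shows that their series converges. Equality holds in \eqref{trace} if $(u_k)$ is an eigenbasis of $-\Delta+V$ and $\lambda_k=f(\mu_k(V)+\tau)$.

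With $z=V^{1/\alpha}$, we also have the pointwise inequality
\[
\frac{\rho^{\alpha+1}}{\alpha+1}-V\rho+\frac{V^\beta}\beta\ge\frac{|\rho-z|^{\alpha+1}}{\alpha+1}.
\]
Indeed, its left side equals $\frac12(\rho-z)^2$ for $\alpha=1$ and $\frac13(\rho-z)^2(\rho+2z)$ for $\alpha=2$. Integrating it and adding \eqref{trace} proves the lemma.
\end{proof}

\section{Nonlinear Stability of Stationary States}

The following is \cite[Theorem 12.3]{CU}. A nonzero chemical potential $\tau$ is covered by replacing $f$ with $f(\cdot+\tau)\in\sC$.

\begin{theorem}
Let $(u_0,\lambda_0)$ be a stationary state for $f$ with chemical potential $0$ and density $\rho_0$. Every solution with $(u(0),\lambda)\in\sS$ satisfies, throughout its interval of existence,
\[
\frac1{\alpha+1}\|\rho(t)-\rho_0\|_{L^{\alpha+1}}^{\alpha+1}\le\cH_f(u(0),\lambda)-\cH_f(u_0,\lambda_0).
\]
\end{theorem}

\begin{proof}
The equality case of Lemma \ref{gap} gives $\Phi(\rho_0^\alpha,0)=\cH_f(u_0,\lambda_0)$. Apply \eqref{gapineq} to $(u(t),\lambda)$ with $V=\rho_0^\alpha$ and $\tau=0$, and use Lemma \ref{cons}.
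\end{proof}

\section{Existence and Uniqueness of Stationary States}\label{exist}

Our last theorem recovers \cite[Theorem 14.1]{CU} and identifies the state. It is translation invariant, like the states of the Hartree equation on $\R^d$ studied by Lewin and Sabin \cite{LS}.

\begin{theorem}
Let $f\in\sC$ and $\Lambda>0$. There is a unique $\tau_0$ with $\sum_{\xi\in\Z^3}f(Q(\xi)+\Lambda^\alpha+\tau_0)=\Lambda$, and
\begin{equation}\label{plane}
u_{0,\xi}(x)=e^{2\pi i\xi\cdot x},\qquad\lambda_{0,\xi}=f(Q(\xi)+\Lambda^\alpha+\tau_0),\qquad\rho_0\equiv\Lambda
\end{equation}
is a stationary state with chemical potential $\tau_0$. Up to the choice of eigenbasis, it is the only stationary state for $f$ of total mass $\Lambda$.

The functional $\Phi$ is continuous, strictly concave and bounded above on $L^\beta_+\times\R$, and $-\Phi$ is coercive. Its unique maximizer is $(\Lambda^\alpha,\tau_0)$, and its maximum is $\cH_f(u_0,\lambda_0)$.
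\end{theorem}

\begin{proof}
As a function of $\tau_0$, the sum is continuous and decreases strictly from $\infty$ to $0$. This determines $\tau_0$. Since $|u_{0,\xi}|=1$, the density of \eqref{plane} is the constant $\Lambda$, and \eqref{plane} is a stationary state.

By \eqref{trace} and its equality case, $-\Tr F(-\Delta+V+\tau)$ is a minimum over $\sS$ of affine functions of $(V,\tau)$, so it is concave. For fixed $V$ it is strictly concave in $\tau$, and $-\int V^\beta$ is strictly concave in $V$. Thus $\Phi$ is strictly concave.

Let $(u,\lambda)$ be any stationary state of mass $\Lambda$, with density $\rho$ and chemical potential $\tau$. Lemma \ref{gap} gives $\Phi\le\cH_f(u,\lambda)=\Phi(\rho^\alpha,\tau)$, so $(\rho^\alpha,\tau)$ maximizes $\Phi$. This applies in particular to \eqref{plane}. A strictly concave function has at most one maximizer, so $(\rho^\alpha,\tau)=(\Lambda^\alpha,\tau_0)$. This proves the assertions about uniqueness and the maximum.

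It remains to check continuity and coercivity. Sobolev's inequality gives $\int|V-V'||\psi|^2\lesssim\|V-V'\|_{L^\beta}\|\psi\|_{H^1}^2$, so each $\mu_j(V)$ is continuous in $V$ by the min-max principle. Since $F(\mu_j(V)+\tau)\le F(\mu_j(0)+\tau)$, dominated convergence shows that $\Phi$ is continuous.

Testing with a constant function gives $\mu_1(V)\le m:=\int V\le\|V\|_{L^\beta}$. Positivity of $F$ and \eqref{young} with $\ell=2\Lambda$ give $F(r)+\Lambda r\ge\Lambda|r|-C$ for all $r$. Therefore
\[
\Phi(V,\tau)\le-\frac1\beta\|V\|_{L^\beta}^\beta-F(m+\tau)-\Lambda\tau\le-\frac1\beta\|V\|_{L^\beta}^\beta+2\Lambda\|V\|_{L^\beta}-\Lambda|\tau|+C,
\]
and $-\Phi$ is coercive.
\end{proof}

\end{document}
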